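\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ub}{\bar u}
\newcommand{\ob}{\bar\omega}
\newcommand{\oE}{\omega^E}
\DeclareMathOperator{\curl}{curl}
\title{On the sharp amplitude thresholds for a vorticity seeding model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations with Navier's friction law and a small, rapidly fluctuating normal velocity at the wall. This vorticity seeding model was proposed for Large Eddy Simulation in the expectation that the fluctuations can trigger separation. In two dimensions, and for slip lengths not smaller than $Re^{-1/5}$, we determine how large they must be to do so.

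We find two critical amplitudes, sharp up to logarithms. Below $Re^{-1/3}$ the vorticity converges in $L^1_{\rm loc}$ to that of the Euler flow, and below $Re^{-2/7}$ the velocity converges in the energy norm, whatever the frequencies of the seeding. Above $Re^{-1/3}$ wall vorticity can detach and cross the domain. At $Re^{-2/7}$ the inviscid limit can be made to fail for every smooth Euler flow in every multiply connected domain. The examples rest on an effective wall law, valid also in three dimensions: any wall stress $\sigma$ can be produced by a normal velocity of size $3|\sigma|^{1/2}$.
\end{abstract}

\section{Introduction}
We consider a viscous incompressible fluid in a bounded connected domain $\Omega$ of $\R^2$ or $\R^3$, with $C^\infty$ boundary $\Gamma$ and outward normal $n$. With $\nu=1/Re$, the equations are
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\Omega\times(0,T).
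\end{equation}
At the wall we prescribe the normal velocity and impose Navier's friction law,
\begin{equation}\label{bc}
u\cdot n=g,\qquad 2\nu\,[\D(u)n]_{\tan}+\frac\nu\delta\,u_{\tan}=0\qquad\text{on }\Gamma\times(0,T).
\end{equation}
Here $\D(u)$ is the symmetric gradient and $\delta\in(0,\infty]$ is the slip length.

When $g=0$, the boundary layer created by \eqref{bc} is too weak to affect the flow as $\nu\to0$. Convergence to the Euler solution was proved for fixed $\delta$ by Clopeau, Mikeli\'c and Robert~\cite{CMR}; see also \cite{LNP,Kel,IP}. It persists whenever $\nu/\delta\to0$, see Bardos, Golse and Paillard~\cite{BGP}. For no-slip walls the corresponding question is the classical problem studied by Kato~\cite{Kato}. Permeable walls with a given regular flux were treated by Temam and Wang~\cite{TW} under Dirichlet conditions, and by Chemetov and Cipriano~\cite{CC1,CC2} under Navier conditions.

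\subsection{Near wall models and separation}
In Large Eddy Simulation, Navier's law serves as a near wall model, with $\delta$ comparable to the filter width. The convergence just recalled is then a drawback, because a wall model should be able to produce separation. Layton~\cite{Lay} proposed to add a highly oscillating normal velocity of amplitude $\delta^2$, meant to seed vorticity and to trigger detachment.

Berselli and Romito~\cite{BR} began the mathematical study of this model. In two dimensions they proved that it is well posed and that, at fixed viscosity, its solutions tend to the no-slip solution as $\delta\to0$. In that limit the seeding leaves no trace. It remained to decide whether a seeding of vanishing amplitude can do what it was designed for, at large Reynolds number. We show that it can, and we find the amplitudes at which this begins.

The physical mechanism that we use is known. A normal velocity correlated with the tangential one creates a Reynolds stress at the wall, as in the slip wall models of Bose and Moin~\cite{BM} and Bae \textit{et al.}~\cite{Bae}. Travelling waves of blowing and suction drive a mean flow; see the computations of H\oe pffner and Fukagata~\cite{HF} and the formal expansions of Ilin~\cite{Ilin}. We know of no earlier result that identifies a critical amplitude for the inviscid limit.

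\subsection{Setting of the problem}
Except in Theorem~\ref{wall} and Section~\ref{secwall}, the domain is planar. We fix $T>0$ and a divergence-free field $u_0\in C^\infty(\overline\Omega)$ tangent to $\Gamma$. Let $U$ be the smooth Euler solution with $U(0)=u_0$ and $U\cdot n=0$, and let $\oE=\curl U$. The seedings of amplitude $\ep$ are the elements of
$$
\G_\ep=\Big\{g\in C^\infty(\Gamma\times[0,T]):\ g=0\text{ near }t=0,\ \ \int_\Gamma g(\cdot,t)=0,\ \ |g|\le\ep\Big\}.
$$
No bound is imposed on any derivative of $g$. We write $u^g$ for the solution of \eqref{ns}--\eqref{bc} with initial datum $u_0$, and $\omega^g$ for its vorticity. There is no body force.

We set $L=\log(1/\nu)$ and $d(x)=\operatorname{dist}(x,\Gamma)$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$. Our estimates are stated in the range
\begin{equation}\label{range}
\nu^{1/5}\le\delta\le\infty,\qquad \nu^{3/8}\le\ep\le\nu^{3/11}.
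\end{equation}
Both critical amplitudes lie inside it. Since $\G_\ep$ increases with $\ep$, convergence extends to smaller amplitudes and counterexamples extend to larger ones. Outside Section~\ref{secwall}, the constants $c,C>0$ and the meaning of ``$\nu$ small'' depend only on $\Omega$, $T$, $u_0$ and, when it occurs, the disc $K$.

The usual energy estimate contains the term $\int_\Gamma g|u|^2$. Absorbing it costs a factor $\exp(C\ep^2/\nu)$, so that method stops near $\ep=\nu^{1/2}$. The true exponents can be guessed as follows. The seeding creates a stress of order $\ep^2$, hence a wall vorticity $\ep^2/\nu$. It also injects a layer of thickness $\ep$. This layer then carries a circulation $\ep^3/\nu$, and its velocity has $L^2$ norm $\ep^{7/2}/\nu$.

\subsection{Main results}
The first result holds at fixed $\nu$ and $\delta$. It compares \eqref{bc} with the condition
\begin{equation}\label{bcs}
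\ub\cdot n=\bar g,\qquad 2\nu\,[\D(\ub)n]_{\tan}+\frac\nu\delta\,\ub_{\tan}=\sigma,
\end{equation}
in which a tangential stress $\sigma$ is applied at the wall.

\begin{theorem}\label{wall}
Let $\Omega\subset\R^2$ or $\R^3$. Let $\ub$ be a bounded weak solution of \eqref{ns}, \eqref{bcs}, with $\bar g$ smooth and $\sigma$ bounded and continuous on $\Gamma\times(0,T)$. Then there are functions $g_k$ such that $g_k-\bar g\in C_c^\infty(\Gamma\times(0,T))$ has zero flux through each component of $\Gamma$,
$$
|g_k-\bar g|\le3|\sigma|^{1/2},
$$
and there are weak solutions $u_k$ of \eqref{ns}--\eqref{bc}, with normal velocity $g_k$ and initial datum $\ub(0)$, that converge to $\ub$ in $L^\infty(0,T;L^2(\Omega))$.
\end{theorem}

In particular, at any fixed slip length the model approximates every smooth no-slip flow, with a seeding at most three times the local friction velocity.

We now let $\nu\to0$. The next theorem bounds the effect of an arbitrary seeding.

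\begin{theorem}\label{upper}
Assume \eqref{range}, with $\nu$ small. Then every $g\in\G_\ep$ satisfies
\begin{align}
\sup_{0\le t\le T}\|u^g-U\|&\le CL^6\,\frac{\ep^{7/2}}\nu,\label{up1}\\
\sup_{0\le t\le T}\int_{\{d>\nu/\ep\}}|\omega^g-\oE|\,dx&\le CL^6\,\frac{\ep^3}\nu.\label{up2}
\end{align}
\end{theorem}

As soon as the domain has a hole, the first bound is attained for every Euler flow, up to the logarithm.

\begin{theorem}\label{lower}
Let $\Omega$ be multiply connected and assume \eqref{range}, with $\nu$ small. Then there is $g\in\G_\ep$ such that
$$
\sup_{0\le t\le T}\|u^g-U\|\ge c\,\frac{\ep^{7/2}}\nu .
$$
In particular, seedings of amplitude $\nu^{2/7}$ can destroy the inviscid limit.
\end{theorem}

This does not yet show that the disturbance leaves the wall. We prove that it does under a mirror symmetry. We call $(\Omega,u_0)$ \emph{symmetric} if both are invariant under reflection in the axis $\{x_1=0\}$ and this axis meets no inner component of $\Gamma$. The fluid at rest in a disc is an example.

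\begin{theorem}\label{detach}
Let $(\Omega,u_0)$ be symmetric, and let $K$ be any open disc centred on the axis, with $\overline K\subset\Omega$. Assume \eqref{range} and $\ep\ge\nu^{1/3}L$, with $\nu$ small.
\begin{itemize}
\item[(a)] If $\Omega$ is multiply connected, there is $g\in\G_\ep$ such that
$$
\|u^g-U\|_{L^2(K\times(0,T))}\ge\frac c{L^2}\,\frac{\ep^{7/2}}\nu,\qquad
\|\omega^g-\oE\|_{L^1(K\times(0,T))}\ge\frac c{L^2}\,\frac{\ep^3}\nu .
$$
\item[(b)] If $\Omega$ is simply connected, there is $g\in\G_\ep$ such that $\|\omega^g-\oE\|_{L^1(K\times(0,T))}\ge c$.
\end{itemize}
In case (b), if instead $\ep=\nu^{1/5}L$ and $\delta\ge\nu^{1/7}$, there are $g\in\G_\ep$ for which $\|u^g-U\|_{L^2(K\times(0,T))}\to\infty$ as $\nu\to0$.
\end{theorem}

For Layton's scaling $\ep=\delta^2$, with $\delta=Re^{-b}$ and $0<b\le1/5$, there are therefore three regimes.
\begin{itemize}
\item If $b>1/6$, no seeding affects the limit of the velocity or of the interior vorticity.
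\item If $1/7<b<1/6$, the velocity always converges, but wall vorticity can detach.
\item If $b\le1/7$, the velocity need not converge.
\end{itemize}

\section{A result of approximation of the wall stress}\label{secwall}
This section contains the proof of Theorem~\ref{wall}. Constants here may depend on $\nu$, $\delta$, $\ub$ and $\sigma$.

\subsection{Function spaces}
Let $V$ be the space of divergence-free fields in $H^1(\Omega)$ that are tangent to $\Gamma$. For $\varphi\in V$ put
$$
a(u,\varphi)=2\nu\int_\Omega\D(u):\D(\varphi)+\frac\nu\delta\int_\Gamma u\cdot\varphi,\qquad
N(u,v,\varphi)=-\int_\Omega v\cdot(u\cdot\nabla)\varphi+\int_\Gamma(u\cdot n)\,v\cdot\varphi .
$$
A weak solution of \eqref{ns}, \eqref{bcs} is a divergence-free $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, weakly continuous in time and with the prescribed normal trace, such that
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega u\cdot\varphi+a(u,\varphi)+N(u,u,\varphi)=\int_\Gamma\sigma\cdot\varphi\qquad\text{for all }\varphi\in V.
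\end{equation}
In two dimensions it is unique.

\subsection{The linear oscillating problem}
\begin{lemma}\label{wave}
Let $s$ be smooth on an open patch $\Gamma'\subset\Gamma$, with $|\nabla_\Gamma s|=1$, and let $A\in C_c^\infty(\Gamma'\times(0,T))$. There are smooth divergence-free fields $z_k$, supported on short normal segments issuing from $\operatorname{supp}A$, with the following properties as $k\to\infty$.
\begin{itemize}
\item[(i)] $z_k\to0$ in $L^\infty(0,T;L^2)$, and $\limsup\|z_k\|_\infty\le C\|A\|_\infty$ with $C$ absolute.
\item[(ii)] On $\Gamma$ we have $|z_k\cdot n|\le|A|+O(1/k)$. For each $t$, weakly in $L^2(\Gamma)$,
$$
z_k\rightharpoonup0,\qquad (z_k\cdot n)(z_k)_{\tan}\rightharpoonup-\tfrac3{20}A^2\nabla_\Gamma s .
$$
\item[(iii)] The functional $\varphi\mapsto\int_\Omega\partial_tz_k\cdot\varphi+a(z_k,\varphi)$ tends to zero in $L^2(0,T;V')$.
\end{itemize}
\end{lemma}

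\begin{proof}
Let $\mu=(5+4i)/3$, so that $\mu^2-1=40i/9$. In the half-plane $Y>0$, with time $t'$, set
$$
\vartheta=X+\tfrac{40}9t',\qquad
\Psi=\operatorname{Re}\Big[e^{i\vartheta}\,\frac{(\mu^2+1)e^{-Y}-2e^{-\mu Y}}{\mu^2-1}\Big],\qquad Z=(-\partial_Y\Psi,\partial_X\Psi).
$$
The first exponential is harmonic and the second solves the heat equation. Hence $Z$ solves the evolution Stokes system with unit viscosity and a pressure $\Pi=\operatorname{Re}(\mathrm{const}\cdot e^{i\vartheta-Y})$. Since $(\mu-1)/(\mu+1)=(4+3i)/10$, at $Y=0$ we have
\begin{equation}\label{cell}
\partial_YZ_1+\partial_XZ_2=0,\qquad Z_1=\tfrac25\cos\vartheta-\tfrac3{10}\sin\vartheta,\qquad Z_2=-\sin\vartheta .
\end{equation}
The mean of $Z_1Z_2$ there is $3/20$.

Extend $s$ and $A$ as constants along the normals, and multiply $A$ by a cut-off in $d$ equal to one near $\Gamma$. Then $\nabla s\cdot\nabla d=0$ and $|\nabla s|=1+O(d)$. Evaluate $\Psi,Z,\Pi,\vartheta$ at $(ks,kd,\nu k^2t)$, and define
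$$
(z_k)_i=\frac1k\sum_j\partial_j\big[A\Psi\,(\partial_id\,\partial_js-\partial_is\,\partial_jd)\big].
$$
This field is divergence-free by antisymmetry.

Call a \emph{layer term} the real part of a finite sum of expressions $f(x,t)k^{-m}(kd)^le^{i\vartheta-\mu'kd}$, with $f$ smooth and supported in $\operatorname{supp}A$, $m,l\ge0$, and $\mu'\in\{1,\mu\}$. Each factor $d=(kd)/k$ gains one power of $k$. Therefore
$$
z_k=A\,(Z_1\nabla s+Z_2\nabla d)+k^{-1}(\text{layer term}).
$$
Since $n=-\nabla d$, this and \eqref{cell} give (i) and (ii).

The Stokes system for $Z$ cancels the terms of order $k^2$ in $\partial_tz_k-\nu\Delta z_k+\nabla(\nu kA\Pi)$, which is thus $k$ times a layer term. Test it with $\varphi\in V$ and integrate by parts once along $\nabla s$. This direction is tangent to $\Gamma$ and leaves $d$ constant, so the result is $O(k^{-1/2})\|\varphi\|_{H^1}$. By \eqref{cell}, the Navier expression in \eqref{bc}, evaluated on $z_k$, is the trace of a layer term. It is bounded, and tends weakly to zero in $L^2(\Gamma)$ for each $t$. By compactness of the trace $V\to L^2(\Gamma)$ and dominated convergence, it tends to zero in $L^2(0,T;V')$. This proves (iii).
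\end{proof}

\subsection{The non-linear problem}
Near each point of $\Gamma$ there is a function $s$ with $|\nabla_\Gamma s|=1$ whose gradient at that point is a prescribed unit tangent vector. One takes an arclength in two dimensions, and the signed geodesic distance from a curve in three.

Fix $\eta>0$. Cover most of $\{\sigma\neq0\}$ by small disjoint cells on which $\sigma$ is nearly constant. We obtain finitely many pairs $(s_j,A_j)$, with the $A_j$ supported in disjoint compact subsets of $\{\sigma\ne0\}$, such that
$$
\tfrac3{20}A_j^2\le|\sigma|,\qquad\Big\|\sigma-\tfrac3{20}\sum_jA_j^2\nabla_\Gamma s_j\Big\|_{L^2(\Gamma\times(0,T))}\le\eta .
$$
Let $z_k$ be the sum of the corresponding fields, and put $\tilde u=\ub+z_k$ and $g_k=\bar g+z_k\cdot n$. Each summand is divergence-free and meets only one component of $\Gamma$, so it carries no net flux. Since $20/3<9$, we have $|g_k-\bar g|\le3|\sigma|^{1/2}$ for large $k$.

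Let $R_k$ be the left-hand side of \eqref{weak} evaluated on $\tilde u$, viewed as an element of $L^2(0,T;V')$. By Lemma~\ref{wave}(i) and (iii), up to terms that tend to zero it equals
$$
\varphi\mapsto\int_\Gamma\big[\sigma+(z_k\cdot n)z_k+(z_k\cdot n)\ub+\bar gz_k\big]\cdot\varphi .
$$
By (ii) and compactness of the trace, $\limsup\|R_k\|_{L^2(0,T;V')}\le C\eta$.

We look for $u_k=\tilde u+r$, where $r(t)\in V$, $r(0)=0$ and
$$
\frac d{dt}\int_\Omega r\cdot\varphi+a(r,\varphi)+N(\tilde u+r,r,\varphi)+N(r,\tilde u,\varphi)=-\langle R_k,\varphi\rangle .
$$
We have $N(\tilde u+r,r,r)=\frac12\int_\Gamma g_k|r|^2$ and $|N(r,\tilde u,r)|\le\|\tilde u\|_\infty\|r\|\|\nabla r\|$. For large $k$ both are bounded by $C\|r\|\|r\|_{H^1}$, with $C$ independent of $\eta$. The inequalities of Korn and Gronwall then give, for the Galerkin approximations,
$$
\sup_t\|r\|^2+\int_0^T\|r\|_{H^1}^2\,dt\le C\|R_k\|^2_{L^2(0,T;V')} .
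$$
The standard compactness argument yields a solution with the same bound. Thus $\limsup_k\sup_t\|u_k-\ub\|\le C\eta$, and a diagonal choice proves Theorem~\ref{wall}.\qed

\section{The proof of Theorem~\ref{upper}}\label{secup}
The main point is that, outside a very thin layer, the vorticity never exceeds $CL^3\ep^2/\nu$, however large it is on the wall.

\subsection{Plane vector fields}
We write $v^\perp=(-v_2,v_1)$, $\tau=n^\perp$, $v_\tau=v\cdot\tau$ and $v_n=v\cdot n$. The curvature is defined by $\partial_\tau n=\kappa\tau$. With $\omega=\curl u$, equation \eqref{ns} gives
\begin{equation}\label{lamb}
\partial_tu+\omega u^\perp+\nabla(p+\tfrac12|u|^2)=\nu\nabla^\perp\omega,\qquad\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega .
\end{equation}
For a flow with normal velocity $g$, the stress in \eqref{bcs} is
\begin{equation}\label{vbc}
\sigma\cdot\tau=\nu\,(\omega+2\partial_\tau g-\alpha u_\tau),\qquad\alpha=2\kappa-1/\delta .
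\end{equation}

Let $g$ be smooth and vanish near $t=0$, and impose either Navier's condition or smooth boundary values for $\omega$. After subtracting a smooth extension of the data, the two-dimensional theory \cite{CMR,LNP,Kel} and linear parabolic regularity give a unique global solution. It is continuous on $\overline\Omega\times[0,T]$ and smooth for $t>0$. Its vorticity is bounded, and continuous on $\Omega\times[0,T]$. We use these facts only qualitatively.

If $\nabla\cdot b=0$, then $(\curl b)b^\perp=\nabla\cdot(b\otimes b)-\frac12\nabla|b|^2$. Testing with $\nabla^\perp\Phi$ on a piecewise smooth domain $D$ gives
\begin{equation}\label{quad}
\int_D(\curl b)\,b\cdot\nabla\Phi=-\int_Db\otimes b:\nabla\nabla^\perp\Phi+\int_{\partial D}\Big[b_nb_\tau\,\partial_n\Phi+\tfrac12(b_\tau^2-b_n^2)\,\partial_\tau\Phi\Big].
\end{equation}
For $w\in V$ we use the classical elliptic estimates
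\begin{equation}\label{ell}
\begin{gathered}
\|w\|_{H^1}\le C(\|\curl w\|+\|w\|),\qquad\|w\|_\infty\le C\big(\|w\|^{1/2}\|\curl w\|_\infty^{1/2}+\|w\|\big),\\
|w(x)-w(x')|\le C(\|\curl w\|_\infty+\|w\|)\,|x-x'|\log(2+|x-x'|^{-1}).
\end{gathered}
\end{equation}
Fix $d_0>0$ such that $d$ is smooth on $\{d\le2d_0\}$. The components of $\{d=d_0\}$ will be called the \emph{reference curves}.

\begin{lemma}\label{bs}
Let $z$ be divergence-free, with $|z\cdot n|\le1$ on $\Gamma$ and with bounded curl satisfying $d\,|\curl z|\le1$. If $z$ has zero circulation on the reference curves, then $|z|\le C\log(2+1/d)$.
\end{lemma}

\begin{proof}
Write $z=\nabla\phi+\nabla^\perp\psi+z_0$. Here $\phi$ is harmonic with $\partial_n\phi=z\cdot n$, the function $\psi$ solves $\Delta\psi=\curl z$ with $\psi|_\Gamma=0$, and $z_0$ is a tangent harmonic field. The gradient of the Neumann function is $O(|x-x'|^{-1})$, which gives the bound for $\nabla\phi$. The Dirichlet Green function satisfies
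$$
|\nabla_xG(x,x')|\le C\min\Big(\frac1{|x-x'|},\frac{d(x')}{|x-x'|^2}\Big)\le\frac{C\,d(x')}{|x-x'|\,(|x-x'|+d(x))},
$$
which gives it for $\nabla^\perp\psi$. Finally, $z_0$ lies in a finite-dimensional space and is determined by its circulations, which are now bounded.
\end{proof}

\subsection{Estimate of the vorticity near the wall}
Let $u=u^g$ and $\ell=\nu/(\ep L^3)$. Let $\chi_\ell$ be a fixed smooth function of $d/\ell$, with values in $[0,1]$, that vanishes for $d\le\ell$ and equals one for $d\ge2\ell$. We split
$$
u=w+z,\qquad w(t)\in V,\qquad\curl w=\chi_\ell\,\omega,
$$
where $w$ has the same circulations as $u$ on the reference curves. These requirements are compatible because $\chi_\ell=1$ on $\{d\ge d_0\}$.

We argue by continuity in time. For a constant $\Lambda\ge1$ to be chosen, assume that on $[0,T_*]$
\begin{equation}\label{boot}
\min(d,\ell)\,|\omega|\le\Lambda\ep,\qquad\|w\|_\infty\le\ep^2\nu^{-4/5}.
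\end{equation}
For small $\nu$ both inequalities are strict at $t=0$, since $\ell/\ep\to0$ and $\ep^2\nu^{-4/5}\ge\nu^{-1/20}$. By Lemma~\ref{bs} and \eqref{ell}, they imply
\begin{equation}\label{zw}
|z|\le C\Lambda\ep\log(2+1/d),\qquad|w(x)-w(x')|\le C\Lambda\frac\ep\ell\,|x-x'|\log(2+|x-x'|^{-1}).
\end{equation}

\begin{lemma}\label{key}
There is $\Lambda$ such that, for small $\nu$, \eqref{boot} implies $\min(d,\ell)\,|\omega|\le\frac12\Lambda\ep$ on $[0,T_*]$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,\frac14]$ be a constant to be chosen. In this proof $C$ is independent of $\theta$ and $\Lambda$, while $C_\theta$ may depend on $\theta$. Fix $(x_0,t_0)$ with $0<t_0\le T_*$ and $0<d(x_0)\le\ell$, and put $r=d(x_0)/\theta$.

\emph{Step 1: a frame sliding along the wall.} The tangential velocity is large. We remove it by following the flow, in the spirit of Caffarelli and Vasseur~\cite{CV}. Measure lengths in units of $r$, and time, starting from $t_0$, in units of $r^2/\nu$. The viscosity becomes one. We keep the names of the rescaled fields, and set
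$$
\rho=\ep r/\nu,\qquad\eta=C_\theta\Lambda\,\rho\log(1/r).
$$
Since $r\le\ell/\theta$, we have $\rho\le\theta^{-1}L^{-3}$ and $\eta^2/\rho\le C_\theta\Lambda^2/L$. For small $\nu$, therefore, $\rho$ and $\eta$ are as small as we wish and $\eta^2\le\rho\le\eta$.

Let $s$ and $y$ be the arclength and the distance to the rescaled wall, and let $j=1-\kappa y$ be the Jacobian of these coordinates. Extend $\tau$ as the divergence-free field $-\nabla^\perp y$. Let $X(t)$ be a solution of $\dot X=w_\tau|_{s=X,\,y=0}$ such that $X(0)$ is the foot of $x_0$. Put
$$
x=s-X(t),\qquad b=u-\dot X\tau .
$$
We work in $Q=\{|x|<2,\ 0<y<2,\ t_*<t<0\}$, where $t_*=\max(-4,-\nu t_0/r^2)$.

By \eqref{range} and \eqref{boot}, $r\nu^{-1/5}\le\rho$ and $r\nu^{-1/5}|\dot X|\le\rho^2$. The rescaled $\alpha$, $\kappa$, $\kappa'$ and $\kappa''$ are $O(r\nu^{-1/5})$. Hence they are $O(\rho)$, and remain so after multiplication by $\dot X$. Using \eqref{vbc}, \eqref{boot} and \eqref{zw}, and taking $C_\theta$ large in the definition of $\eta$, we obtain
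\begin{gather}
y|\omega|\le2\Lambda\rho/\theta\le\eta,\qquad|b|\le\eta(1+|\log y|),\qquad\omega=\curl b+O(\rho)\qquad\text{in }Q,\label{inQ}\\
|b_n|=|g|\le\rho,\qquad\omega=-2\partial_xg+O(\rho)(1+|b_\tau|)\qquad\text{on }y=0.\label{onwall}
\end{gather}
If $t_*>-4$, then $t_*$ is the initial time and $|\omega(t_*)|\le Cr^2/\nu\le C\rho$.

\emph{Step 2: a duality estimate.} Let $\chi=\chi_0(x)\chi_0(y)\chi_0(t)$, where $\chi_0\in C_c^\infty(-2,2)$ is a cut-off equal to one on $[-1,1]$. Set
$$
H=\partial_t+\partial_x^2+\partial_y^2,\qquad\tilde\omega=j^{1/2}\omega,\qquad\cT=\|\chi b_\tau\|_{L^2(\{y=0,\ t_*<t<0\})}<\infty .
$$
For $F\in L^2(\R\times\R_+\times(t_*,0))$, let $\phi$ solve $-H\phi=F$, with $\phi=0$ at $y=0$ and at $t=0$. Then $\|\phi\|_{L^2H^2}+\|\phi\|_{L^\infty L^2}\le C\|F\|_{L^2}$. Define
$$
[F]=\|F\|_{L^2}+\|\partial_y\phi|_{y=0}\|_{L^2_tH^1_x},\qquad R=(H\chi)\phi+2\partial_x\chi\,\partial_x\phi+2\partial_y\chi\,\partial_y\phi .
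$$
We claim that, with integrals taken in $dx\,dy\,dt$,
\begin{equation}\label{dual}
\Big|\int_Q\tilde\omega\chi F\Big|\le C\rho\,(1+\cT)\,[F]+\int_Q|\tilde\omega R| .
\end{equation}
Let $\varphi=\chi\phi$, so that $\chi F=-H\varphi+R$, and test the vorticity equation with $\hat\varphi=j^{-1/2}\varphi$. With $\partial_t^0$ denoting the time derivative at fixed $s$, and with area element $j\,dx\,dy$,
$$
\frac d{dt}\int\omega\hat\varphi=\int\omega\,(\partial_t^0+\dot X\tau\cdot\nabla+\Delta)\hat\varphi+\int\omega\,b\cdot\nabla\hat\varphi+\int_{y=0}\omega\,\chi\,\partial_y\phi .
$$
We have $\tau\cdot\nabla=j^{-1}\partial_s$ and $\Delta=j^{-1}\partial_sj^{-1}\partial_s+j^{-1}\partial_yj\partial_y$. The factor $j^{-1/2}$ removes the first-order term in $y$, and so
$$
(\partial_t^0+\dot X\tau\cdot\nabla+\Delta)\hat\varphi=j^{-1/2}H\varphi+O(\rho)\big(y|\partial_x^2\varphi|+y|\partial_x\varphi|+|\varphi|\big).
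$$
Integrate in time. The term $H\varphi$ gives $\int_Q\tilde\omega H\varphi$, and the others are estimated as follows.
\begin{itemize}
\item The contribution of $t=t_*$ is $O(\rho)[F]$. So is that of the $O(\rho)$ term above, by $y|\omega|\le1$ and Hardy's inequality.
\item In $\int\omega\,b\cdot\nabla\hat\varphi$, replace $\omega$ by $\curl b$ and use \eqref{quad}. Since $\hat\varphi=0$ on the wall and $\|b\|_{L^4(Q)}\le C\eta$, this term contributes at most $C(\rho\eta+\eta^2+\rho\cT)[F]$.
\item In the wall integral, use \eqref{onwall} and move $\partial_x$ from $g$ onto $\chi\partial_y\phi$. It contributes at most $C\rho(1+\cT)[F]$.
\end{itemize}
As $\eta^2\le\rho$, this proves \eqref{dual}.

\emph{Step 3: the tangential trace.} We show that $\cT\le1$. Let $f\in C_c^\infty(\R\times(t_*,0))$ have unit $L^2$ norm. With the Fourier transform in $x$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$, define
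$$
\widehat F=\hat f\,e^{-\langle\xi\rangle y},\qquad\widehat{F^*}=\frac{i\xi}{\langle\xi\rangle}\widehat F .
$$
The $L^2$ norms of $F$, $F^*$, $y\nabla F$ and $F^*|_{y=0}$ are bounded. Taking also the Laplace transform in $-t$, with variable $\lambda$, we find that $\partial_y\phi|_{y=0}$ is obtained from $f$ by the multiplier $(\langle\xi\rangle+\sqrt{\xi^2+\lambda})^{-1}$. On $\operatorname{Re}\lambda=1$ its modulus is at most $\langle\xi\rangle^{-1}$. Hence $[F]\le C$.

By Hardy's inequality for $\phi$ and $\partial_x\phi$, and because $\partial_y\chi=0$ for $y<1$, we have $\|R/y\|_{L^2(Q)}\le C$. Thus \eqref{dual} gives
\begin{equation}\label{tr1}
\Big|\int_Q\tilde\omega\chi F\Big|\le C\eta+C\rho\cT .
\end{equation}
On the other hand, with $\hat\chi=j^{-1/2}\chi$, Stokes' formula reads
$$
\int(\curl b)\,\hat\chi F=\int_{y=0}\chi b_\tau f-\int F\,b\cdot\nabla^\perp\hat\chi-\int\hat\chi\,b\cdot\nabla^\perp F .
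$$
We have $\partial_yF^*=-\partial_xF$, and $\partial_xF^*-\partial_yF$ has transform $\langle\xi\rangle^{-1}\widehat F$. Since $j=1+O(y)$, the field $\nabla^\perp F+\nabla F^*$ is bounded in $L^2(Q)$. Moreover $\nabla\cdot b=0$, so that
$$
\int\hat\chi\,b\cdot\nabla F^*=\int_{y=0}\chi gF^*-\int F^*\,b\cdot\nabla\hat\chi .
$$
By \eqref{inQ} and \eqref{onwall} it follows that $\iint_{y=0}\chi b_\tau f=\int_Q\tilde\omega\chi F+O(\eta)$. Taking the supremum over $f$ in \eqref{tr1}, we get $\cT\le C\eta+C\rho\cT$. Hence $\cT\le C\eta\le1$.

\emph{Step 4: conclusion.} Let $Q'=Q\cap\{|x|<\theta,\ \theta/2<y<2\theta,\ t>-\theta^2\}$, and take $F=\mathbf 1_{Q'}\operatorname{sign}\omega$. Its support is away from the wall, so $[F]\le C_\theta$. The derivatives of $\chi$ are supported at distance at least $1/2$ from $Q'$. There the Dirichlet heat kernel with pole in $Q'$ and its $x$-derivative are $O(\theta y)$, and its $y$-derivative is $O(\theta)$. Hence $|R|\le C\theta^5y$. By \eqref{dual} and the first bound in \eqref{inQ},
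$$
\theta^{-4}\int_{Q'}|\omega|\le C_\theta\rho+C\Lambda\rho .
$$
In $Q'$, and in the variables $(x,y,t)$, the vorticity solves a uniformly parabolic equation with bounded drift. The function $(|\omega|-C\rho)_+$, extended by zero for $t<t_*$ if necessary, is a subsolution. By the local maximum principle~\cite{Lie}, its value at $(0,\theta,0)$ is at most $C\theta^{-4}$ times its integral over $Q'$. In the original variables this says
$$
d(x_0)\,|\omega(x_0,t_0)|\le\theta\,(C_\theta+C\Lambda)\,\ep .
$$
Choose $\theta$ with $C\theta\le\frac14$, then $\Lambda\ge4\theta C_\theta$, and then $\nu$ small. The claim follows for $d\le\ell$. For $d\ge\ell$ it follows from the maximum principle.
\end{proof}

\subsection{Comparison with the Euler solution}
We fix $\Lambda$ and continue to assume \eqref{boot}. Put $q=\chi_\ell\omega$ and $m=u\cdot\nabla\chi_\ell+\nu\Delta\chi_\ell$. The function $m$ is supported in $\{\ell\le d\le2\ell\}$. There \eqref{zw} and $w\cdot n=0$ give $|u\cdot\nabla d|\le C\ep L\le C\nu/\ell$, so that $|m|\le C\nu/\ell^2$. From $\frac d{dt}\int\chi_\ell\omega^2\le\int m\omega^2$ we deduce
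$$
\|q\|\le C\mathcal Z,\qquad\mathcal Z:=\frac\ep\ell\Big(\frac\nu\ell\Big)^{1/2}=L^{9/2}\,\frac{\ep^{5/2}}\nu\ge1 .
$$
The equation for $q$ is
$$
\partial_tq+u\cdot\nabla q-\nu\Delta q=m\omega-2\nu\nabla\cdot(\omega\nabla\chi_\ell)=\curl f,
$$
where, integrating along the normals and with $j=1-\kappa d$,
$$
f=\Big(\frac1j\int_d^{2\ell}j\,m\,\omega\Big)\tau-2\nu\omega\nabla^\perp\chi_\ell .
$$
This field is supported in $\{d\le2\ell\}$ and bounded by $C\ep\nu/\ell^2$. Hence $\|f\|\le C\sqrt\nu\,\mathcal Z$.

The field $\partial_tw+qu^\perp-\nu\nabla^\perp q-f$ has zero curl. By \eqref{lamb} it has zero circulation on the reference curves, so it is a gradient. In other words,
$$
\partial_tw+(w\cdot\nabla)w+\nabla\pi=\nu\nabla^\perp q+f-qz^\perp .
$$
Subtract the Euler equation and test with $W=w-U$. Since $q$ vanishes near $\Gamma$, the viscous term equals $-\nu\int q(q-\oE)\le C\nu$. On the support of $q$ we have $|z|\le C\ep L$. As $\sqrt\nu\le\ep$, we obtain
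$$
\frac d{dt}\|W\|^2\le C\|W\|^2+C(\ep L\mathcal Z)^2 .
$$
Moreover $\|z\|\le C\ep$ and $W(0)=-z(0)$. Thus $\|W\|+\|z\|\le C\ep L\mathcal Z$, which gives \eqref{up1} on $[0,T_*]$.

Now \eqref{ell} yields $\|w\|_\infty\le C+CL^5\ep^{11/4}/\nu$. Divided by $\ep^2\nu^{-4/5}$, this is at most
$$
C\nu^{1/20}+CL^5\ep^{3/4}\nu^{-1/5}\le CL^5\nu^{1/220}.
$$
Together with Lemma~\ref{key}, this improves both inequalities in \eqref{boot} by a factor two for small $\nu$. The suprema of their left-hand sides are continuous in time, so we may take $T_*=T$.

Finally, $\omega'=\omega-\oE$ solves
$$
\partial_t\omega'+u\cdot\nabla\omega'-\nu\Delta\omega'=-(u-U)\cdot\nabla\oE+\nu\Delta\oE,\qquad\omega'(0)=0 .
$$
Therefore
$$
\frac d{dt}\int\chi_\ell|\omega'|\le\int|m||\omega'|+C\|u-U\|+C\nu\le CL^6\frac{\ep^3}\nu .
$$
Since $2\ell\le\nu/\ep$, this proves \eqref{up2} and completes the proof of Theorem~\ref{upper}.\qed

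\section{The proofs of Theorems~\ref{lower} and~\ref{detach}}
We first construct flows with a slow normal velocity and a large prescribed wall vorticity. Theorem~\ref{wall} then turns them into solutions of the model. Below, $o(\cdot)$ refers to $\nu\to0$, uniformly in the admitted parameters.

\subsection{Flows with prescribed wall vorticity}
Let $\Gamma_0$ be the outer component of $\Gamma$. Fix a smooth $\zeta:[0,T]\to[0,1]$ that vanishes near $0$ and equals one on $[T/2,T]$. For a fixed smooth $\gamma$ with $\int_\Gamma\gamma=0$ and $|\gamma|\le1$, set
$$
\bar g=\tfrac12\ep\,\zeta(t)\gamma(x).
$$
Let $h$ be the harmonic gradient with $h\cdot n=\bar g$, so that $\|h\|_{C^1(\overline\Omega)}\le C\ep$. We consider solutions $\ub$ of \eqref{ns} with $\ub(0)=u_0$, $\ub\cdot n=\bar g$, and given boundary values of $\ob=\curl\ub$. We write
$$
v=\ub-h,\qquad W=v-U,\qquad J=\nu\,\partial_n\ob-(\ub\cdot n)\,\ob .
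$$
The fields $v$ and $W$ are tangent to $\Gamma$, and $J$ is the incoming flux of vorticity. By \eqref{lamb}, on any fixed closed curve with normal $n$ and tangent $\tau=n^\perp$,
\begin{equation}\label{circ}
\frac d{dt}\oint\ub_\tau=\oint J .
\end{equation}

\begin{lemma}\label{transfer}
Let $\ep^{-1/2}\le M\le\ep^2/(108\nu)$ and $(1+\delta^{-1})(M^{-1}+\ep^{3/4})=o(1)$. Assume that $|\ob|\le2M$ and $\|\ub-U\|\le CM\ep^{3/2}$ on $[0,T_1]$. Then, for small $\nu$, the field $\ub$ is a limit in $C([0,T_1];L^2)$ of solutions $u^g$ with $g\in\G_\ep$.
\end{lemma}

\begin{proof}
By \eqref{ell} applied to $W$, we have $\|\ub\|_\infty\le C(1+M\ep^{3/4})$. By \eqref{vbc}, $\ub$ satisfies \eqref{bcs} with $|\sigma|\le3\nu M\le\ep^2/36$. Apply Theorem~\ref{wall} on $(0,T_1)$, and extend $g_k-\bar g$ by zero.
\end{proof}

We shall take $M=\ep^2/(108\nu)$ for Theorem~\ref{lower} and $M=\ep^2/(\nu L^2)$ for Theorem~\ref{detach}. The conditions on $M$ hold in both cases, because $M\ge c\nu^{-1/4}$ and, under \eqref{range}, $\ep^{3/4}/\delta\le\nu^{1/220}$. They also hold for $\ep=\nu^{1/5}L$ and $\delta\ge\nu^{1/7}$, because $3/20>1/7$.

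\subsection{Growth of the circulation}
We prove Theorem~\ref{lower}. Since $\Gamma$ is disconnected, we can choose $\gamma<0$ on $\Gamma_0$. Prescribe $\ob=M$ on $\Gamma$, where $M=\ep^2/(108\nu)\ge\|\oE\|_\infty$.

The maximum principle gives $|\ob|\le M$, hence $\partial_n\ob\ge0$ on $\Gamma$. Thus $J\ge\frac12M\ep\zeta|\gamma|$ on $\Gamma_0$. The circulation of $U$ on $\Gamma_0$ is constant, so \eqref{circ} gives
$$
\oint_{\Gamma_0}(\ub-U)_\tau\ge c_1M\ep\qquad\text{at }t=T.
$$
By Stokes' formula, the circulation on the parallel curve at distance $y$ differs from this one by at most $CMy$. It is therefore at least $\frac12c_1M\ep$ for $y\le c_2\ep$. Applying the Cauchy--Schwarz inequality on each curve and integrating in $y$, we find
\begin{equation}\label{gap}
\|\ub(T)-U(T)\|\ge c_3M\ep^{3/2}.
\end{equation}
Let $T_1$ be the first time at which $\|\ub-U\|=c_3M\ep^{3/2}$. Lemma~\ref{transfer} on $[0,T_1]$ proves the theorem.\qed

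\begin{remark}
Estimate \eqref{gap} holds for every $M\ge\|\oE\|_\infty$ and every small $\ep$. Fix $\ep$ and take $M=\ep^{-3/2}$. Then $|\sigma|\le C_\ep(\nu+\nu/\delta)$ on $[0,T_1]$. By Theorem~\ref{wall} and a diagonal argument, in a multiply connected domain the inviscid limit is destroyed by suitable seedings that tend uniformly to zero, whenever $\nu/\delta\to0$. This is the whole range in which \cite{BGP} proves convergence for $g=0$.
\end{remark}

\subsection{Detachment from the wall}
We prove Theorem~\ref{detach}. The idea is to inject vorticity of opposite signs on the two sides of the axis, so that two wall jets collide and continue along it. We detect them by an identity that involves the square of the velocity on the axis. Identities of this kind were used for the Euler equations by Iftimie, Sideris and Gamblin~\cite{ISG} and by Lopes Filho, Nussenzveig Lopes and Xin~\cite{LNX}.

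The axis cuts $\overline\Omega$ in a segment $S$ that meets $\Gamma_0$ at right angles. Let $D=\Omega\cap\{x_1>0\}$, and let $\cC$ be its outer boundary, formed by $S$ and half of $\Gamma_0$. The tangent $\tau$ runs along the wall to the upper end of $S$, and then down $S$. Let $\Sigma$ be the middle half of the segment $S\cap K$.

Choose $\gamma$ even in $x_1$ and negative on a set $A$. In case (a), $A=\Gamma_0$. In case (b), $A$ is a short closed symmetric arc around the upper end of $S$. Put
$$
M=\frac{\ep^2}{\nu L^2},\qquad I=M\ep\ge L,\qquad\vartheta=\frac{x_1}{\max_{\overline\Omega}|x_1|},\qquad\omega_*=\curl u_0+M\zeta\vartheta .
$$
Prescribe $\ob=\omega_*$ on $\Gamma_0$ and $\ob=0$ on the other components. By uniqueness $\ub$ is symmetric. Hence $\ub$, $v$ and $W$ are tangent to $S$, and $\ob=\omega_*=0$ there. The maximum principle gives $|\ob|\le2M$.

\subsubsection{Estimate of the energy and of the vorticity flux}
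Subtracting the Euler equation from \eqref{lamb} and testing with $W$, we get
\begin{multline*}
\frac12\frac d{dt}\|W\|^2+\int_\Omega\oE h^\perp\cdot W+\int_\Omega W\otimes W:\nabla(U+h)+\frac12\int_\Gamma\bar g|W|^2\\
=-\nu\int_\Omega\ob\,(\ob-\oE)+\nu\int_\Gamma\ob\,W_\tau .
\end{multline*}
Since $\nu\le\ep^2$ and $\nu M\le\ep^2$, this gives $\frac d{dt}\|W\|^2\le C\|W\|^2+C\ep\|W\|_\Gamma^2+C\ep^2$. Let $E=\sup_t\|W\|^2$. Gronwall's lemma, together with $\|W\|_\Gamma^2\le C\|W\|\|W\|_{H^1}$ and \eqref{ell}, yields
\begin{equation}\label{en}
E\le C\ep\int_0^T\|W\|_\Gamma^2\,dt+C\ep^2,\qquad E\le C\ep^2\big(1+\sup_t\|\ob\|^2\big).
\end{equation}
By \eqref{ell} again, $\ub$ is bounded by $CM$ and is log-Lipschitz with constant $CM$.

\begin{lemma}\label{flux}
We have $|J|\le CI$ on $\cC$. Moreover $J=o(I)$ on $S$, and $J=\frac12I\zeta^2|\gamma|\vartheta+o(I)$ on $A\cap\cC$.
\end{lemma}

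\begin{proof}
Let $\cL=\partial_t+\ub\cdot\nabla-\nu\Delta$. The function $f=(\ob-\omega_*)/(4M)$ satisfies $|f|\le1$ and $|\cL f|\le CM$. It vanishes at $t=0$ and on $\Gamma_0\cup S$. Let $y$ be either the distance to $\Gamma_0$ in $\Omega$, or the coordinate $x_1$ in $D$. In the strip $\{0<y<\lambda\}$, the function $\beta=2y/\lambda-y^2/\lambda^2$ satisfies
$$
\cL\beta\ge\frac{2\nu}{\lambda^2}-\frac2\lambda\big[(\ub\cdot\nabla y)_-+C\nu\big].
$$
If $\cL\beta\ge ML$, the comparison principle gives $|f|\le\beta$. Then $\nu|\partial_n(\ob-\omega_*)|\le8\nu M/\lambda$ at $y=0$.

First take $\lambda=\nu/\ep$. We have $(\ub\cdot\nabla y)_-\le\ep/2+CM\lambda L$, so $\cL\beta\ge ML^2-CML$. This gives $|J|\le CI$.

Next take $\lambda=\nu L^{1/4}/\ep$. Over $S$, and over the part of $\Gamma_0$ where $\gamma<0$, we have $(\ub\cdot\nabla y)_-\le CM\lambda L$. There $\cL\beta\ge2ML^{3/2}-CML$, and we obtain $\nu|\partial_n(\ob-\omega_*)|\le8IL^{-1/4}$ on $S\cup A$. In case (b) the comparison near $A$ is made over a slightly larger arc on which $\gamma<0$. For this we add to $\beta$ a fixed smooth nonnegative function of the arclength, which vanishes on $A$ and equals one at the ends of the larger arc. This changes $\cL\beta$ only by $O(M)$.

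The remaining terms $\nu\partial_n\omega_*$ and $\bar g\curl u_0$ are $o(I)$.
\end{proof}

Since $\ob=0$ on the inner components of $\Gamma$, we have $\frac d{dt}\int_D|\ob|\le\int_{\cC}|J|$. Hence $\|\ob\|_{L^1}\le CI$ and $\|\ob\|^2\le CMI$, and \eqref{en} gives
\begin{equation}\label{en2}
E\le C\ep I^2=CM^2\ep^3 .
\end{equation}
Lemma~\ref{transfer} thus applies on $[0,T]$. The norms in Theorem~\ref{detach} are lower semicontinuous under convergence of the velocity in $L^2$. It is therefore enough to prove the lower bounds for $\ub$.

\subsubsection{Estimate of the velocity on the axis}
Set
$$
P=\int_0^T\!\!\int_{\cC}|v|^2,\qquad B=\int_0^T\!\!\int_\Sigma|v|^2 .
$$
We claim that
\begin{equation}\label{jet}
B\ge cI^2\ \text{ in case (a)},\qquad B\ge cI\ \text{ in case (b)},\qquad E\le C\ep B\ \text{ in both cases}.
\end{equation}

Let $\Phi\in C^2(\overline D)$ be fixed and vanish near the inner components of $\Gamma$. Then
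$$
\frac d{dt}\int_D\ob\,\Phi=\int_D\ob\,v\cdot\nabla\Phi+\int_D\ob\,(h\cdot\nabla\Phi+\nu\Delta\Phi)+\int_{\cC}(J\Phi-\nu\ob\,\partial_n\Phi).
$$
By \eqref{quad} and the bounds above, this becomes
\begin{equation}\label{mom}
\frac d{dt}\int_D\ob\,\Phi=\frac12\int_{\cC}|v|^2\,\partial_\tau\Phi+\int_{\cC}J\Phi+O(E)+o(I).
\end{equation}
Any continuous function on $\cC$ that is smooth on each of its two closed sides is the trace of such a $\Phi$. Choose one with $\partial_\tau\Phi=1$ on $\cC\setminus\Sigma$, and integrate \eqref{mom} in time. We get
\begin{equation}\label{PB}
P\le C(B+I+E).
\end{equation}

In case (a), \eqref{circ} and Lemma~\ref{flux} give $\oint_{\cC}v_\tau\ge cI$ for $t\ge3T/4$. Hence $P\ge cI^2$. Since $I\to\infty$, \eqref{en2} and \eqref{PB} imply \eqref{jet}.

In case (b) we have $\Gamma=\Gamma_0$, so \eqref{en} and the symmetry give $E\le C\ep(P+1)$. By \eqref{PB}, $P\le C(B+I)$ and $E\le C\ep(B+I)$. Now choose $\Phi\ge0$ on $\cC$ as follows. In the direction of $\tau$, it vanishes from the lower end of $\Sigma$ until $A$ is reached, increases to one along $A\cap\cC$, stays equal to one down to $\Sigma$, and returns to zero on $\Sigma$. Then $\partial_\tau\Phi\ge0$ outside $\Sigma$, and \eqref{mom} and Lemma~\ref{flux} give
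$$
\int_D\ob\,\Phi\ge cI-CB\qquad\text{for }t\ge3T/4 .
$$
The left-hand side equals $\int_{\cC}\Phi v_\tau-\int_Dv\cdot\nabla^\perp\Phi$, whose integral over $(3T/4,T)$ is at most $C(B+I)^{1/2}$. Since $I\to\infty$, it follows that $B\ge cI$. This completes the proof of \eqref{jet}.

As $U$ is bounded and $B\to\infty$, we also have $\int_0^T\!\int_\Sigma|W|^2\ge B/4$.

\subsubsection{Estimates in the interior}
For $x\in\Sigma$ and small $r$, let $W_r(x)$ be the mean of $W$ over the disc of radius $r$ centred at $x$. Since $\nabla\cdot W=0$ and $|\curl W|\le CM$, the Cauchy--Pompeiu formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{mean}
|W-W_r|\le C_0Mr\quad\text{on }\Sigma,\qquad\int_\Sigma|W_r|^2\le\frac Cr\int_K|W|^2 .
\end{equation}
Thus $B\le Cr^{-1}\int_0^T\!\int_K|W|^2+CM^2r^2$. Take $r=c'I/M$ in case (a) and $r=c'\sqrt I/M$ in case (b), with $c'$ small. By \eqref{jet},
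$$
\int_0^T\!\!\int_K|W|^2\ge c\,\ep I^2\ \text{ in case (a)},\qquad\int_0^T\!\!\int_K|W|^2\ge c\,\ep\sqrt I\ \text{ in case (b)}.
$$
Since $\|h\|\le C\ep$, the same bounds hold for $\ub-U$. The first is the velocity estimate in (a). The second proves the last assertion of the theorem, because $\ep\sqrt I=L^{3/2}$ when $\ep=\nu^{1/5}L$.

For the vorticity take $r=C_1\ep$. By \eqref{mean}, at each point of $\Sigma$ either $|W|\le2C_0C_1I$ or $|W|\le2|W_r|$. Hence
$$
\frac B4\le2C_0C_1I\int_0^T\!\!\int_\Sigma|W|+\frac{CE}{C_1\ep}.
$$
For $C_1$ large, \eqref{jet} allows us to absorb the last term. We obtain $\int_0^T\!\int_\Sigma|W|\ge cB/I$.

On $\Sigma$ we have $W_1=0$. Multiply $W$ by a cut-off supported in $K$ and equal to one near $\overline\Sigma$, and represent the product through its curl and its divergence. On $\Sigma$, the terms containing the gradient of the cut-off are $O(\|W\|)$. The second component of the Biot--Savart kernel, restricted to the axis, is $-x_1'/(2\pi|x-x'|^2)$, and the integral of its modulus along the axis is $1/2$. Therefore
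$$
\int_0^T\!\!\int_K|\ob-\oE|\ge\frac{cB}I-C\sqrt E\ge\frac BI\Big(c-C\big(\ep I^2/B\big)^{1/2}\Big).
$$
Under \eqref{range} we have $\ep I\le\nu^{1/11}$, so $\ep I^2/B\to0$ in both cases. The right-hand side is then at least $cI$ in case (a) and at least $c$ in case (b). Theorem~\ref{detach} is proved.\qed

\begin{remark}
The lower bounds concern specially designed seedings, whose frequencies we have not estimated. They say nothing about typical random seedings. Theorems~\ref{lower} and~\ref{detach}(a) use a net flux of order $\ep$ between components of $\Gamma$, as the compatibility condition of \cite{BR} permits. Theorem~\ref{detach}(b) shows that the detachment exponent $1/3$ does not depend on such a flux. For the energy norm with symmetric data in a simply connected domain, our results only place the critical exponent between $1/5$ and $2/7$. We have not treated no-slip walls, nor upper bounds in three dimensions.
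\end{remark}

\end{document}
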